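\documentclass[aps,prc,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cM{{\cal M}}
\def\ex{{\rm ex}}

\begin{document}

\title{A multi-ellipsoid anisotropic hydrodynamics ansatz with uniform error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the two-component anisotropic hydrodynamics ansatz of Alalawi and Strickland to a free-streaming term plus $N$ ellipsoids, which are fixed by Gaussian quadrature over the time of the last collision. The distribution function is positive, energy is conserved exactly, and the dynamics consists of $2N+2$ ordinary differential equations. For conformal Bjorken flow in the relaxation time approximation, we prove that the errors in the temperature and longitudinal pressure are of order $\sqrt N\,(1+\sqrt2)^{-4N}$, uniformly in time. For isotropic or oblate spheroidal initial conditions and for the attractor, the constants are explicit and independent of the viscosity and initial state. With $N=4$, for example, the temperature is always correct to $0.005\%$. All other moments also converge uniformly in time, and any finite set of them can be made to converge exponentially. Finally, we show that every ansatz with only one equilibrating ellipsoid misses a low moment of the attractor by a factor of at least $1.19$.
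\end{abstract}

\maketitle

\section{Introduction}

The quark-gluon plasma produced in ultrarelativistic heavy-ion collisions is well described by relativistic hydrodynamics, although it spends much of its lifetime far from local equilibrium \cite{RR}. Rapid longitudinal expansion makes the longitudinal pressure much smaller than the transverse one, and the early evolution is organized by a non-equilibrium attractor \cite{HS}. Anisotropic hydrodynamics (aHydro) was developed for this regime \cite{FR,MS}. It builds the anisotropy into a positive, ellipsoidal distribution function \cite{RS}. Its standard test is the exact Bjorken solution of the Boltzmann equation in the relaxation time approximation (RTA) \cite{Baym,FRS}.

In Ref.~\cite{S18} this test was extended to the moments $\cM^{nm}$ of the distribution function, and a single ellipsoid was found to describe the $m=0$ moments poorly. Alalawi and Strickland \cite{AS} repaired this by adding a damped free-streaming component. Their numerical comparison also showed what remained. Moments with $m\ge2$ deviate substantially from the exact attractor, and at late times the scheme returns to the original aHydro.

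Several other approaches are available. One can change the moment used to close aHydro \cite{MNR} or use a maximum-entropy distribution \cite{CHS}. Truncated moment hierarchies \cite{BY,Behtash,BD}, lattice Boltzmann methods \cite{AB} and resummed early-time series \cite{ANS} can be refined systematically and agree well with the exact solution numerically. However, the standard reconstruction of the distribution function from its moments diverges and has to be resummed \cite{BWDR}. Most recently, a stochastic method has been shown to reproduce the exact solution at large particle number \cite{Shark}. To our knowledge, none of these methods has a proven error bound that holds uniformly from free streaming to the hydrodynamic regime.

In this work we construct a hierarchy of positive aHydro ansatze and prove such bounds. Each additional ellipsoid asymptotically reduces the bound on the energy-momentum tensor by a factor $(1+\sqrt2)^4\simeq34$. The main results are Eqs.~\eqref{RT} and \eqref{RP} for the temperature and pressure, Eqs.~\eqref{Rall} and \eqref{Rexp} for general moments, and Eq.~\eqref{Rlate} for late times. All are obtained analytically. The separate free-streaming term is taken from Ref.~\cite{AS}. Closing moment equations by Gaussian quadrature is an idea from aerosol physics \cite{McGraw}, and the error formulas we start from are classical \cite{GM}. The new ingredients are the use of the last-collision time as the quadrature variable and the global error analysis of the resulting nonlinear equations.

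Section \ref{sec:setup} introduces the ansatz and its equations of motion. Section \ref{sec:acc} derives the error bounds and compares with the two-component ansatz on the attractor. Section \ref{sec:concl} contains our conclusions.

\section{Setup}
\label{sec:setup}

We consider massless particles in boost-invariant, transversally homogeneous flow, obeying
\be
\partial_\tau f-\frac{p_z}{\tau}\partial_{p_z}f=-\frac{f-f_{\rm eq}(p/T)}{\tau_{\rm eq}},\qquad \tau_{\rm eq}=\frac{5\bar\eta}{T}.
\ee
Here $\bar\eta=\eta/s$ is constant, $f_{\rm eq}$ is the Boltzmann distribution, and $T$ is fixed by Landau matching. We write $t=\ln\tau$, denote $d/dt$ by a dot, and define the rescaled time and the damping function by
\be
w=\frac{\tau T}{5\bar\eta},\qquad D(t,s)=\exp\Big[-\int_s^t w(s')\,ds'\Big],\qquad D\equiv D(t,t_0).
\ee
We propose the ansatz
\be
f_N=D f_{\rm FS}+\sum_{i=1}^N c_i\,f_{\rm RS}(y_i,\Lambda_i),\qquad
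f_{\rm RS}(y,\Lambda)=f_{\rm eq}\Big(\sqrt{p_T^2+p_z^2/y^2}\big/\Lambda\Big),
\label{ansatz}
\ee
with $c_i>0$. The term $f_{\rm FS}=f_0(p_T,p_z\tau/\tau_0)$ is the free-streamed initial distribution, and $y=(1+\xi)^{-1/2}$ in terms of the usual anisotropy parameter. The form used in Ref.~\cite{AS} is $N=1$ with $c_1=1-D$. Below we take $N\ge2$.

We treat two overlapping classes of initial conditions. Class A consists of $f_0=f_{\rm RS}(\alpha,\Lambda_0)$ with $0<\alpha\le1$, that is $\xi_0\ge0$, together with the attractor defined below. Class B consists of any nonzero $f_0(p_T,|p_z|)\ge0$ with finite moments, given at $\tau_0>0$.

\subsection{Moments of the distribution function}

For integers $n,m\ge0$ let $\cM^{nm}[f]=\int d^3p\,(2\pi)^{-3}p^{n-1}p_z^{2m}f$ and $r=n+2m+2$. The equilibrium value is $A_{nm}T^r$ with a constant $A_{nm}$, and the scaled moment is $\overline\cM^{nm}=\cM^{nm}/(A_{nm}T^r)$. Rescaling $p_z$ gives
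\be
\cM^{nm}[f_{\rm RS}]=A_{nm}\Lambda^r y^{2m+1}h_{nm}(y),\quad
h_{nm}=(2m+1)\!\int_0^1\! dv\,v^{2m}(1-v^2+y^2v^2)^{\frac{n-1}{2}}.
\label{hnm}
\ee
On $[0,1]$ the function $h_{nm}$ is positive, satisfies $|yh_{nm}'|\le|n-1|h_{nm}$, and is nondecreasing if $n\ge1$.

We measure the energy density $\epsilon$ and longitudinal pressure $P_L$ in units of $A_{20}$. One ellipsoid then has $\epsilon=\Lambda^4yh(y)$ and $P_L=\Lambda^4y\ell(y)$, where
\be
h\equiv h_{20}=\frac y2+\frac{\arccos y}{2\sqrt{1-y^2}}=\frac y2+\frac12\int_0^\infty\!\frac{d\theta}{y+\cosh\theta},\qquad \ell=yh'=\frac{y^2}{3}h_{01}.
\label{h}
\ee
The function $g(u)=h(e^{-u})$ is decreasing. It is also log-convex, because the integrand in Eq.~\eqref{hnm} is log-convex in $u$. Since $g(0)=1$, we have for $0\le y\le1$ and $u,u'\ge0$
\be
\pi/4\le h\le1,\qquad y^2/3\le\ell\le h/3,\qquad g(u)g(u')\le g(u+u').
\label{hprop}
\ee

Define $E=\tau T^4$ and $U=\tau\epsilon[f_{\rm FS}]$. In class A, $U=\alpha\tau_0\Lambda_0^4\,h(\alpha\tau_0/\tau)$. The attractor is the solution with $\tau_0=0$ and constant $U$, corresponding to $\tau_0\to0$ at fixed $\alpha\tau_0\Lambda_0^4$. In this limit $\cM^{nm}[f_{\rm FS}]\propto(\alpha\tau_0)^{(6m+2-n)/4}$, which vanishes for $n<6m+2$ and diverges for $n>6m+2$.

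The exact solution \cite{Baym,FRS} is
\be
f=Df_{\rm FS}+\int_{t_0}^t ds\,w(s)D(t,s)\,f_{\rm RS}(e^{s-t},T(s)).
\ee
Particles that last collided at time $s$ thus form an ellipsoid with $y=e^{-u}$, where $u=t-s$. For any temperature history, we collect these ellipsoids in a positive measure $\nu$ on $[0,1]$,
\be
\nu[\phi]=\int_{t_0}^t ds\,w(s)D(t,s)E(s)\,\phi(e^{s-t}),\qquad
\dot\nu[\phi]=-\nu[y\phi']+w\big(E\phi(1)-\nu[\phi]\big).
\label{nu}
\ee
We also define
\be
I^{nm}[T]=D\cM^{nm}[f_{\rm FS}]+\frac{A_{nm}}{\tau}\nu[G],\qquad G(y)=T(y\tau)^{r-4}y^{2m}h_{nm}(y),
\label{I}
\ee
where $T(y\tau)$ is the temperature at proper time $y\tau$. The exact temperature $T_\ex$ is determined by $E=DU+\nu[h]$, and the exact moments are $\cM^{nm}_\ex=I^{nm}[T_\ex]$.

\subsubsection{Shape equations}

The power moments $X_k=\nu[y^k]$ do not couple to one another:
\be
\dot D=-wD,\qquad \dot X_k=-kX_k+w(E-X_k),\qquad k=0,\dots,2N-1.
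\label{eomX}
\ee
They determine the Gauss rule $Q[\phi]=\sum_iW_i\phi(y_i)$ through $Q[y^k]=X_k$. Its nodes are the zeros of the $N$th orthogonal polynomial $\pi_N$ of $\nu$. They lie in $(\tau_0/\tau,1)$ and have weights $W_i>0$. Moreover, $Q[\phi]\le\nu[\phi]$ whenever $\phi^{(2N)}\ge0$ \cite{GM}. We use these nodes as the $y_i$ in Eq.~\eqref{ansatz}.

\subsubsection{Energy conservation and matching condition}

As in standard aHydro, energy conservation fixes the overall scale. Let $V/\tau$ be the energy density of the $N$ ellipsoids. We impose
\be
\dot V=-KV+w(E-V),\qquad K=\frac{Q[\ell]}{Q[h]},\qquad E=DU+V,
\label{eomV}
\ee
with $w=\tau^{3/4}E^{1/4}/(5\bar\eta)$. Initially $D=1$ and $X_k=V=0$. Equations \eqref{eomX} and \eqref{eomV} are a closed system of $2N+2$ ordinary differential equations. The remaining parameters are
\be
\Lambda_i=T(y_i\tau),\qquad c_i=\frac{ZW_i}{\tau y_i\Lambda_i^4},\qquad Z=\frac{V}{Q[h]}.
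\ee
The $\Lambda_i$ are read from the solution already obtained and do not feed back on it.

With these choices $f_N\ge0$, $\epsilon[f_N]=T^4$ and $\tau P_L[f_N]=-D\dot U+KV$. Equation \eqref{eomV} gives $\dot E=-\tau P_L$, which is exactly $\partial_\tau\epsilon=-(\epsilon+P_L)/\tau$. A general moment is
\be
\cM^{nm}[f_N]=D\cM^{nm}[f_{\rm FS}]+A_{nm}Z\,Q[G]/\tau .
\label{MfN}
\ee

\subsubsection{Matching of higher moments}

If a particular moment is needed to high precision, one can also evolve $X_k^{nm}=\nu[T(y\tau)^{r-4}y^{2m+k}]$ for $k<2N$. These variables obey the linear equations
\be
\dot X^{nm}_k=-(2m+k)X_k^{nm}+w(\tau T^r-X_k^{nm}),
\label{eomnm}
\ee
with $X_k^{nm}/(\tau T^r)$ initially zero. If $Q^{nm}$ is the Gauss rule with these moments, the matched moment is
\be
\cM^{nm}_{\rm mat}=D\cM^{nm}[f_{\rm FS}]+A_{nm}Q^{nm}[h_{nm}]/\tau .
\ee
This prescription needs no stored history. We show below that any finite set of matched moments can be realized, to the same accuracy, by one positive distribution function.

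\paragraph*{Cross check.}
For $w\to0$ one has $f_N=f_{\rm FS}$. For large $w$, Eq.~\eqref{eomX} gives $X_1/X_0\simeq1-1/w$. Since $\ell/h$ equals $1/3$ and has slope $16/45$ at $y=1$, one finds $P_L/\epsilon\simeq1/3-16/(45w)$, which is the Navier-Stokes result.

\section{Accuracy of the dynamical equations and the anisotropic attractor}
\label{sec:acc}

From now on, quantities without the label ``ex'' belong to the solution of Eqs.~\eqref{eomX} and \eqref{eomV}. Constants $C$ never depend on $t$ or $N$. We call class A with $n\le4m+1$ the \emph{uniform case}, and there $C$ depends only on $n$ and $m$. All other moments and initial conditions are treated within class B, where $C$ may also depend on $f_0$, $\tau_0$ and $\bar\eta$.

\subsection{Existence and basic estimates}

The ratio $K$ is a Lipschitz function of the normalized moments $X_k/X_0$. Indeed, differentiating $Q[y^k]=X_k$ shows that the derivatives $\partial Q[\phi]/\partial X_k$ are the coefficients of the Hermite interpolant of $\phi$ at the doubled nodes. These are bounded for smooth $\phi$, and the set of moment vectors is convex.

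Now prescribe $E$ with $|\ln(E/U)|\le1$ on an initial interval. Solve the linear equations for $D$, $X_k$ and $V$, and form the new function $DU+V$. A change of size $\zeta$ in $\ln E$ changes $K$ by $O(\zeta)$. It therefore changes $\ln(DU+V)$ by $O\big(\zeta\int_{t_0}^t w(s)(1+t-s)ds\big)$. The integral is small on a short interval, and also on $(-\infty,t_1]$ for the attractor if $t_1$ is early enough. The map is thus a contraction, and there is a unique local solution.

Afterwards $\nu$ has a density, so the Gauss rule depends smoothly on the $X_k$. With $\kappa=P_L/\epsilon$,
\be
\dot E=-\kappa E,\qquad \dot w=\tfrac14(3-\kappa)w,\qquad 0\le\kappa\le\begin{cases}1/3&\text{(class A)},\\ 1&\text{(class B)}.\end{cases}
\label{slopes}
\ee
Hence $E$ can neither vanish nor diverge in finite time, and the solution is global. Equation \eqref{slopes} and the next two estimates also hold for the exact solution.

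In class A, $d\ln(wE)/dt\ge1/3$. The density of $\nu$ in $u$, multiplied by $e^{u/3}$, is therefore nonincreasing and starts at $wE$. Comparison with an exponential distribution of mean 3 gives
\be
\nu[u]\le3\nu[1],\qquad \nu[y^k]\ge\frac{\nu[1]}{3k+1},\qquad \nu[1-y]\le\tfrac94wE .
\label{estA}
\ee

In class B we use the optical depth $\sigma=-\ln D(t,s)$, for which $d\nu=E(s)e^{-\sigma}d\sigma$ (compare Ref.~\cite{MH}). Equation \eqref{slopes} gives $w(t)-w(s)\le3\sigma/4$, $w(t)/w(s)\ge y^{-1/2}$ and $1\le E(s)/E(t)\le1/y$. With $w_0=w(t_0)$, it follows that $1/y\le(1+\sigma/w_0)^2$ and $u\le\sigma(1+\sigma/w_0)/w$. Integration over $\sigma$ and the Cauchy-Schwarz inequality then give, for fixed $j,k\ge0$,
\be
\nu[u^jy^{-k}]\le Cw^{-j}\nu[1],\qquad \nu[y^k]\ge\nu[1]/C .
\label{estB}
\ee

\subsection{Quadrature error}

For $x=\cosh\theta$ let $e(x)=(\nu-Q)[1/(x+y)]$. The function $[1-\pi_N(y)^2/\pi_N(-x)^2]/(x+y)$ is a polynomial in $y$ of degree $2N-1$, so $Q$ integrates it exactly. Therefore
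\be
e(x)=\frac{\nu[\pi_N^2/(x+y)]}{\pi_N(-x)^2}\le\frac{\nu[q^2/(x+y)]}{q(-x)^2}
\label{ex}
\ee
for every polynomial $q$ of degree at most $N$ with $q(-x)\ne0$. To see the inequality, write $q/q(-x)=\pi_N/\pi_N(-x)+(x+y)R$ with $\deg R<N$. The cross term vanishes by orthogonality.

We choose $q=\sqrt{1-y}\;{\sf T}_{2N-1}(\sqrt{1-y})$, where ${\sf T}_k$ is the Chebyshev polynomial. Then $q^2\le1-y$ on $[0,1]$. Since ${\sf T}_k(z)/z^k$ is nondecreasing for $z\ge1$,
\[
q(-x)^2\ge2\,{\sf T}_{2N-1}(\sqrt2)^2\cosh^{4N}(\theta/2).
\]
In addition, $x+y\ge(1+y)\cosh^2(\theta/2)$ and $\int_0^\infty{\rm sech}^{4N+2}(\theta/2)\,d\theta=2(4N)!!/(4N+1)!!$. Equation \eqref{h} gives $(\nu-Q)[h]=\frac12\int e\,d\theta$, and so
\be
0\le(\nu-Q)[h]\le\frac{\delta_N}{2N}\,\nu[\chi],\qquad \chi=\frac{1-y}{1+y}=\tanh\frac u2,
\label{errh}
\ee
where
\be
\delta_N=\frac{N\,(4N)!!}{(4N+1)!!\;{\sf T}_{2N-1}(\sqrt2)^2}\sim{\rm const}\times\sqrt N\,(1+\sqrt2)^{-4N}.
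\ee

Similarly, $(\nu-Q)[\ell]=\frac12\int(-e-xe')\,d\theta$. By the equality in Eq.~\eqref{ex}, $-xe'/e$ is a sum of $2N+1$ terms, each a value or an average of $x/(x+y)\in[\frac12,1]$. Thus $(\nu-Q)[\ell]$ lies between $N-\frac12$ and $2N$ times $(\nu-Q)[h]$. Because $0\le K\le1/3$ and $Q[\ell-Kh]=0$,
\be
0\le\nu[\ell-Kh]\le(\nu-Q)[\ell]\le\delta_N\,\nu[\chi].
\label{errl}
\ee
This holds for any positive measure on $[0,1]$ with moments $X_0,\dots,X_{2N-1}$.

\subsection{Temperature}

We first bound the error at a fixed collision rate and then include the dependence of the rate on $T$.

\subsubsection{Fixed collision rate}

Let $\Delta=V-\nu[h]$. Equations \eqref{nu} and \eqref{eomV} give $\dot\Delta=-(w+K)\Delta+\nu[\ell-Kh]$. With $\vartheta=\nu[\chi]/E$, Eq.~\eqref{errl} then implies
\be
E=DU+\nu[h]+\Delta,\qquad 0\le\Delta\le\delta_N\int_{t_0}^t ds\,D(t,s)\vartheta(s)E(s).
\label{Delta}
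\ee
In particular, $\nu[1]\le4E/\pi$. The integral equals $\nu[\int_0^u\chi\,du']\le\nu[u]$. Combining this with Eqs.~\eqref{estA}, \eqref{estB} and \eqref{errh} and with $Q[h]\ge\pi\nu[1]/4$, we find
\be
0\le Z-1\le5\delta_N\quad\text{(A)},\qquad 0\le Z-1\le C\delta_N\quad\text{(B)}.
\label{Z}
\ee

Next we show that $\vartheta$ is integrable. In class B, Eq.~\eqref{estB} gives $\vartheta\le C/w$, so $\int\vartheta\,dt\le C$. In class A, Eq.~\eqref{estA} gives $\vartheta\le9w/4$. We also have $d\chi/du=(1-\chi^2)/2$ and $d\ln(w/E)/dt\le1$, so that
\be
\frac{d(w\vartheta)}{dt}\le w\Big(\frac{\nu[\chi+(1-\chi^2)/2]}{E}-w\vartheta\Big)\le w\Big(\frac4\pi-w\vartheta\Big).
\ee
Since $w\vartheta$ starts at zero, $\vartheta\le4/(\pi w)$. Using $dt\le\frac32dw/w$,
\be
\int\vartheta\,dt\le\frac32\int_0^\infty\frac{dw}{w}\min\Big(\frac{9w}4,\frac4{\pi w}\Big)=\frac9{\sqrt\pi}.
\ee

For a prescribed rate $w$, let $L[w]$ solve the linear equation
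\be
L=DU+{\cal K}L,\qquad ({\cal K}L)(t)=\int_{t_0}^tds\,w(s)D(t,s)g(t-s)L(s).
\label{L}
\ee
Then $E_\ex=L[w_\ex]$. Differentiation shows that $-\dot L/L$ obeys the same bounds as $\kappa$.

Put $b=\pi/4$ in class A and $b=\min\{\pi/4,U(\infty)/U(t_0)\}>0$ in class B. For $s'\le s\le t$ one has $U(t)\ge bU(s)$ and $g(t-s')\ge b\,g(s-s')$. With $B(t)=(\delta_N/b)\int_{t_0}^t\vartheta$, it follows that
\begin{align}
Le^B-DU-{\cal K}(Le^B)
&=\int_{t_0}^t\!ds\,\dot B(s)e^{B(s)}\Big[DU(t)+\int_{t_0}^s\!ds'\,w(s')D(t,s')g(t-s')L(s')\Big]\nonumber\\
&\ge\delta_N\int_{t_0}^t ds\,D(t,s)\vartheta(s)L(s)e^{B(s)} .
\end{align}
Thus $Le^B$ satisfies the reverse of the upper inequality in Eq.~\eqref{Delta}. The Volterra kernels are positive and integrable, so iteration gives
\be
L[w]\le E\le L[w]\,e^{B(\infty)},
\label{lin}
\ee
where $B(\infty)\le36\pi^{-3/2}\delta_N$ in class A and $B(\infty)\le C\delta_N$ in class B.

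\subsubsection{Feedback of the collision rate}

Iterating Eq.~\eqref{L} gives
\be
L[w](t)=\big\langle U(t_1)\,g(t_2-t_1)\cdots g(t-t_k)\big\rangle .
\ee
The average is over collision times $t_1<\dots<t_k$ of a Poisson process with rate $w$ on $(t_0,t)$. The product is $U(t)$ if there is no collision. In class A, $U$ is constant or proportional to a translate of $g$. By Eq.~\eqref{hprop}, adding a collision then never increases the product. Hence $L[w]$ is nonincreasing in $w$.

Consider two rates whose logarithmic derivatives are at least $2/3$, and suppose that $|\ln(\tilde w/w)|\le\zeta$ up to time $t$. Continue them beyond $t$ with the same growth bound. With $a=3\zeta/2$ we have $\tilde w\le w(\cdot+a)$ up to time $t$, and therefore
\be
L[\tilde w](t)\ge L[w(\cdot+a)](t)\ge L[w\,1_{>t_0+a}](t+a)\ge L[w](t+a)\ge e^{-a/3}L[w](t).
\label{chain}
\ee
The second step translates all collision times by $a$ and uses that $U$ is nonincreasing. Exchanging the two rates gives $|\ln(L[\tilde w]/L[w])|\le\zeta/2$.

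In class B the growth bound is $1/2$, so we take $a=2\zeta$. Let $J_w(t,s)$ solve Eq.~\eqref{L} for an isotropic state with $L=1$ at time $s$. Conditioning on the first collision gives $L[w](t)=\langle U(t_1)J_w(t,t_1)\rangle$, where $t_1=t$ if there is none. We use three facts.

(i) Equation \eqref{chain} applies to $J$, so replacing $w$ by $\tilde w$ changes $\ln J$ by at most $a/3$.

(ii) For $s<s'\le t$ one has $e^{-(s'-s)/3}\le J_w(t,s)/J_w(t,s')\le1$. The lower bound follows by adding a collision at $s'$. The upper bound follows by deleting the collisions in $(s,s')$ and using that $g$ decreases. Since $-1\le\dot U/U\le0$, the function $\ln[U(s)J_w(t,s)]$ has Lipschitz constant 1.

(iii) One has $\int_{t_0}^s\tilde w\le\int_{t_0}^{s+a}w$, and conversely. The two first-collision times therefore differ by at most $a$ when they are generated from the same exponential random variable.

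Together these give $|\ln(L[\tilde w]/L[w])|\le4a/3=8\zeta/3$.

Since $w\propto E^{1/4}$ at fixed time, the map $\ln E\mapsto\ln L[w]$ is a contraction in the supremum norm on functions obeying the bounds \eqref{slopes}. Its constant is $1/8$ in class A and $2/3$ in class B, however late the final time. This proves existence and uniqueness of the exact solution, including the attractor.

Finally, let $\zeta=\sup|\ln(T/T_\ex)|$ up to an arbitrary final time. Equation \eqref{lin} gives $4\zeta\le B(\infty)+\zeta/2$ in class A and $4\zeta\le B(\infty)+8\zeta/3$ in class B. Since $\frac27\cdot36\pi^{-3/2}<2$, we obtain for all times
\be
\boxed{\;|\ln(T/T_\ex)|\le2\delta_N\quad\text{(A)},\qquad |\ln(T/T_\ex)|\le C\delta_N\quad\text{(B)}.\;}
\label{RT}
\ee

\subsection{Pressure and general moments}

\subsubsection{Effect of the temperature error}

Fix $t$ and let $\Phi(s)=A_{nm}T_\ex(s)^ry^{2m+1}h_{nm}(y)$ with $y=e^{s-t}$. Let $\Phi_0=\cM^{nm}[f_{\rm FS}]$. Replacing $T$ by $T_\ex$ in the ellipsoids of $I^{nm}[T]$ costs a factor within $e^{\pm r\zeta}$. It remains to vary $w$ in the expression $D\Phi_0+\int ds\,wD(t,s)\Phi(s)$.

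In the uniform case,
\be
\frac{d\ln\Phi}{ds}\ge\frac{4m+1-n}{3}+\frac{yh_{nm}'}{h_{nm}}\ge0 .
\ee
The last inequality follows from the properties listed after Eq.~\eqref{hnm}, except when $n=m=0$. In that case $h_{00}(\cos\beta)=\beta/\sin\beta$, and it reduces to the Cusa-Huygens inequality $3\sin2\beta\le2\beta(2+\cos2\beta)$.

The same slope bound holds for $\Phi_0$ as a function of $\ln\alpha$ at fixed $T(t_0)$, because $d\ln\Lambda_0/d\ln\alpha\ge-1/3$. Hence $\Phi_0\le\Phi(t_0)$. Integration by parts turns our expression into
\be
\Phi_0+(1-D)\,[\Phi(t_0)-\Phi_0]+\int_{t_0}^t[1-D(t,s)]\,d\Phi(s).
\ee
All three terms are nonnegative. By concavity of $1-e^{-\sigma}$, each factor $1-D$ changes by at most $e^{\pm\zeta}$. Thus
\be
\big|\ln(I^{nm}[T]/\cM^{nm}_\ex)\big|\le(r+1)\zeta\le2(r+1)\delta_N .
\label{Ierr}
\ee

In class B, the bound on $1/y$ shows that $\Phi/T_\ex(t)^r$ lies between $C^{-1}(1+\sigma)^{-k}$ and $C(1+\sigma)^k$ for some $k$. The same is true of $\Phi_0$, with $\sigma=-\ln D$, because free streaming changes $\ln\cM^{nm}$ at a bounded rate. So $I^{nm}$ is comparable to $T^r$ for both histories. For $\zeta\le1/4$, varying $w$ changes the weights by a relative amount at most $C\zeta(1+\sigma)e^{\sigma/2}$, which is integrable against $(1+\sigma)^ke^{-\sigma}$. For larger $\zeta$, comparability suffices. Hence Eq.~\eqref{Ierr} holds with $C\delta_N$ on the right.

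\subsubsection{Longitudinal pressure}

The pressure of $f_N$ differs from $I^{01}[T]$ by the replacement of $\nu[\ell]$ with $ZQ[\ell]$. In class A, Eq.~\eqref{estA} gives $\nu[\chi]\le\frac34\nu[1]$ and $Q[\ell]\ge\nu[y^2]/3\ge\nu[1]/21$. Equation \eqref{errl} then gives $1\le\nu[\ell]/Q[\ell]\le1+16\delta_N$. Adding Eqs.~\eqref{Z} and \eqref{Ierr} with $r=4$, and using Eq.~\eqref{estB} in the same way for class B, we find
\be
\boxed{\;|\ln(P_L/P_{L,\ex})|\le26\delta_N\quad\text{(A)},\qquad |\ln(P_L/P_{L,\ex})|\le C\delta_N\quad\text{(B)}.\;}
\label{RP}
\ee
Table \ref{tab} lists the class A bounds.

\begin{table}[h]
\begin{tabular}{c|cccc}
$N$&2&3&4&5\\\hline
${\sf T}_{2N-1}(\sqrt2)/\sqrt2$&5&29&169&985\\
$2\delta_N$&$3.3\times10^{-2}$&$1.3\times10^{-3}$&$4.2\times10^{-5}$&$1.4\times10^{-6}$\\
$26\delta_N$&$0.43$&$1.6\times10^{-2}$&$5.5\times10^{-4}$&$1.9\times10^{-5}$
\end{tabular}
\caption{Worst-case bounds, rounded up, on the logarithmic errors of $T$ and $P_L$. They hold for all times, all $\bar\eta$, all $\xi_0\ge0$, and the attractor.}
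\label{tab}
\end{table}

\subsubsection{Moments of the ansatz}

In view of Eqs.~\eqref{MfN}, \eqref{Z} and \eqref{Ierr}, it remains to bound $(\nu-Q)[\hat G]$, where $\hat G=G/T(\tau)^{r-4}$. In both classes $|y\hat G'|\le C\hat G$, and $\hat G$ is bounded above and below by powers of $y$. Hence $\nu[\hat G]\ge\nu[1]/C$. We use Jackson's theorem: a function on $[0,1]$ with H\"older exponent $\gamma\le1$ and constant $H$ lies within $CHk^{-\gamma}$ of a polynomial of degree $k$ \cite{Cheney}.

In the uniform case, $y^{-1/4}\le T(y\tau)/T(\tau)\le y^{-1/3}$. This gives $\hat G\le Cy^{(4m+2-n)/3}$ for $r\ge4$ and $\hat G\le Cy^{1/4}$ for $r<4$. Extend $\hat G$ as a constant below $\tau_0/\tau$. It is then uniformly Lipschitz if $n\le4m-1$, and otherwise uniformly H\"older with exponent $1/4$. Jackson's theorem applies directly.

In class B, let $F_\nu$ and $F_Q$ be the cumulative distributions of $\nu$ and $Q$. Jackson's theorem for Lipschitz functions gives $\int|F_\nu-F_Q|\,dy\le C\nu[1]/N$. We have $|\hat G'|\le Cy^{-k}$ for some $k\ge1$, and $Q[y^{-2k}]\le\nu[y^{-2k}]\le C\nu[1]$. Therefore
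\be
|(\nu-Q)[\hat G]|^2\le\int|F_\nu-F_Q|\,dy\int\hat G'^2(F_\nu+F_Q)\,dy\le\frac CN\,\nu[1]^2 .
\ee
Thus, with no additional variables and for all times,
\be
\boxed{\;\big|\cM^{nm}[f_N]/\cM^{nm}_\ex-1\big|\le CN^{-\gamma}.\;}
\label{Rall}
\ee
Here $\gamma=1$ in class A for $n\le4m-1$, and $\gamma=1/4$ otherwise. The first range contains all moments with $m\ge1$ and $n\le3$, including those for which Ref.~\cite{AS} found its largest deviations.

\subsubsection{Matched moments}

Setting $y=\cos\beta$ in Eq.~\eqref{hnm} gives
\be
h_{nm}=\frac{2m+1}{\sin^{2m+1}\beta}\int_0^\beta d\varphi\,\sin^{2m}\varphi\cos^n\varphi .
\ee
This is even and analytic in $\beta$ for $|{\rm Re}\,\beta|<\pi$. So $h_{nm}$ is analytic in $y$ off $(-\infty,-1]$, and $|h_{nm}|\le C|1+y|^{-m-1/2}$ on bounded sets.

Bernstein's theorem concerns a function that is analytic and bounded by $H$ inside the ellipse with foci $0,1$ whose semiaxes sum to $\rho/2$. On $[0,1]$ such a function lies within $2H\rho^{-k}/(\rho-1)$ of a polynomial of degree $k$ \cite{Tref}. The ellipse through $-1$ has $\rho=(1+\sqrt2)^2$. Reducing $\rho$ by the factor $1-1/(2N)$ gives $H\le CN^{m+1/2}$. Thus $h_{nm}$ lies within $CN^m\delta_N$ of a polynomial of degree $2N-1$.

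Since $h_{nm}$ is bounded below, any two positive measures with moments $X_k^{nm}$ give the same integral of $h_{nm}$ to this relative accuracy. With Eq.~\eqref{Ierr}, we obtain for all times
\be
\boxed{\;\big|\cM^{nm}_{\rm mat}/\cM^{nm}_\ex-1\big|\le CN^m\delta_N .\;}
\label{Rexp}
\ee
For odd $n<2N$, $h_{nm}$ is a polynomial that is integrated exactly. In the uniform case the explicit bound \eqref{Ierr} then applies unchanged.

Now consider a list of $S$ moments. Choose any weights $W_j'>0$, deformations $y_j\in(0,1]$ and scales $\Lambda_j>0$ such that, for $k<2N$ and every listed moment,
\be
\sum_jW'_jy_j^k=X_k,\qquad \sum_jW_j'\Lambda_j^{r-4}y_j^{2m+k}=X_k^{nm}.
\ee
These conditions involve only the instantaneous variables. A solution with at most $2N(S+1)$ terms exists by Richter's theorem \cite{Richter}: the integrals of $k$ functions against a positive measure are reproduced by some positive measure with at most $k$ atoms.

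Let $\mu=\sum_jW'_j\delta_{y_j}$. Equation \eqref{errl} applied to $\mu$, together with $K\ge1/C$, gives $K\le\mu[\ell]/\mu[h]\le K(1+C\delta_N)$. Under $y_j\to\lambda y_j$ with $\lambda\le1$, the logarithmic derivative of $\mu[\ell]/\mu[h]$ is at least $2/3$, because $y\ell'\ge\ell$ and $yh'\le h/3$. Some $\lambda=1-O(\delta_N)$ therefore makes the ratio equal to $K$. A common factor $1+O(\delta_N)$ in the weights then gives $\mu[h]=V$. Each moment changes by a factor $1+O(\delta_N)$.

Inserting these ellipsoids in Eq.~\eqref{ansatz}, with $c_j=W_j'/(\tau y_j\Lambda_j^4)$, gives a single positive distribution function. It has exactly the energy-momentum tensor of Eq.~\eqref{eomV} and obeys Eq.~\eqref{Rexp} for every listed moment.

\subsection{Late times}

We now compare the two solutions at equal $w\to\infty$. Histories with $\sigma>w/2$, including the free-streaming term, are exponentially suppressed. For $\tau_0>0$ this follows from the polynomial bounds in $\sigma$ found above. On the attractor it follows from $\Phi(s)\le\Phi(t)$ and $E(s)/E(t)\le Cw^{1/2}$.

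For the remaining histories, let $w'=w(s)$. Then $w'\ge w/2$ and
\be
\frac{dw'}{d\sigma}=-\frac{3-\kappa(w')}4,\qquad \frac{du}{d\sigma}=\frac1{w'},\qquad \frac{T(s)}{T(t)}=\frac{w'}{w}e^u .
\label{late}
\ee
In particular, $u\le2\sigma/w$, so $Q[(1-y)^{2N}]\le\nu[(1-y)^{2N}]=O(w^{-2N})\,\nu[1]$. Taylor expansion at $y=1$ shows that the relative quadrature errors for $h$ and $\ell$ are $O(w^{-2N})$. The same argument applies to $Q^{nm}[h_{nm}]$. Both theories therefore satisfy $\kappa=\nu[\ell]/\nu[h]+O(w^{-2N})$, each with its own $\nu$.

Suppose that $\kappa-\kappa_\ex=O(w^{-j})$, which is true for $j=0$. At equal $\sigma$, Eq.~\eqref{late} shows that the two values of $w'/w$, and the two values of $u$, differ by $O(\sigma w^{-j-1})$. After integration against $e^{-\sigma}$, the ratios $\nu[\ell]/\nu[h]$ differ by $O(w^{-j-1})$, and so do the scaled moments \eqref{I}. Induction up to $j=2N$ gives
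\be
\boxed{\;\kappa(w)-\kappa_\ex(w)=O(w^{-2N}),\qquad \overline\cM^{nm}_{\rm mat}(w)-\overline\cM^{nm}_\ex(w)=O(w^{-2N}).\;}
\label{Rlate}
\ee
The gradient expansion is thus reproduced through order $2N-1$.

\subsection{Comparison with the two-component ansatz}

On the attractor, $f_{\rm FS}$ does not contribute to $\cM^{1m}$. Since $h_{1m}=1$, one equilibrating ellipsoid gives $\overline\cM^{1m}=c_1(\Lambda/T)^{2m+3}y^{2m+1}$. This is a geometric sequence in $m$, whatever equations of motion are used.

The exact moments do not have this form. As $w\to0$ one has $D\to1$, $E\to U$ and $d\nu\to wE\,y^{-1/4}dy$, so that
\be
\overline\cM^{1m}_\ex\to w\int_0^1dy\,y^{3m/2}=\frac{2w}{3m+2},\qquad
\frac{(\overline\cM_\ex^{10})^2\,\overline\cM_\ex^{13}}{(\overline\cM_\ex^{11})^3}\to\frac{125}{44}.
\ee
For a geometric sequence the last ratio is 1. At early times, at least one of these three moments is therefore wrong by a factor of at least $(125/44)^{1/6}\simeq1.19$. No choice of closure for the ansatz of Ref.~\cite{AS} can avoid this.

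A similar obstruction holds at late times. There $\overline\cM^{1m}_\ex=\int d\sigma\,e^{-\sigma}y^{-2}(w'/w)^{2m+3}$, and $(w'/w)^2=1-4\sigma/(3w)+O((1+\sigma)^2/w^2)$. Since $\sigma$ has unit variance,
\be
\overline\cM_\ex^{10}\,\overline\cM_\ex^{12}/(\overline\cM_\ex^{11})^2=1+16/(9w^2)+O(w^{-3}).
\ee
One ellipsoid again gives 1, so it fails at second order in gradients.

Our ansatz overcomes the early-time obstruction already at $N=2$, without the variables \eqref{eomnm}. The Gauss rule for $y^{-1/4}dy$ has nodes $y_\pm=\frac7{15}\pm\frac4{15}\sqrt{14/11}$, with $W_++W_-=4/3$ and $W_+y_++W_-y_-=4/7$. Equation \eqref{eomV} gives $V\to wE/(3/4+K)$, and hence
\be
\frac{\overline\cM^{1m}[f_2]}{\overline\cM^{1m}_\ex}\to\frac{3m+2}{2}\;\frac{\sum_\pm W_\pm\,y_\pm^{(6m+1)/4}}{\sum_\pm W_\pm\,[\frac34h(y_\pm)+\ell(y_\pm)]}.
\ee
For $m=0,1,2,3$ this expression equals $1.03$, $1.00$, $1.00$ and $0.91$. With matching, Eq.~\eqref{Ierr} bounds the logarithmic error of all four moments by $20\delta_N$ at every proper time. This is below $1.3\%$ for $N=3$ and below $0.05\%$ for $N=4$.

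\section{Conclusions}
\label{sec:concl}

We have replaced the single equilibrating ellipsoid of improved aHydro by $N$ ellipsoids, chosen by Gaussian quadrature over the last-collision time. The resulting equations have a unique global solution, preserve positivity, and conserve energy. Their temperature and longitudinal pressure approach the exact RTA solution exponentially in $N$ and uniformly in time, with explicit constants for $\xi_0\ge0$ and for the attractor. Every other moment of the ansatz converges uniformly in time as well. With additional linear equations, any finite set of moments converges exponentially and has the correct gradient expansion through order $2N-1$. We also showed that the difficulty at higher $m$ found in Ref.~\cite{AS} comes from the form of that ansatz, so it cannot be cured by changing the equations of motion.

The bounds are worst-case estimates, and we have not tested their sharpness numerically. For other initial distributions, and for moments with $n>4m+1$ other than the energy density, our constants depend on the initial condition. The proofs are restricted to conformal 0+1d RTA dynamics. It would be useful to extend the construction to massive particles and to transverse flow, where the last-collision measure also depends on position.

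\end{document}
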